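# A short proof of the sharp $C^0$ estimate for scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazurowski and Yao proved that $\inf R_g\le R_{g_0}(0)+C\|g-g_0\|_{C^0}^{1/2}$ for $C^0$-close smooth metrics on the unit ball of $\mathbb R^3$. Lee extended this to higher dimensions by Ricci flow. We give a short proof in every dimension from the Lichnerowicz formula, the index of the harmonic oscillator, and a Taylor expansion. The same proof gives the exponent $1/2$ in the corresponding estimate for $C^2$ metrics.

## 1. Introduction

Let $B_\rho\subset\mathbb R^n$ be the open ball of radius $\rho$ about the origin, and let $B=B_1$. We write $\delta$ for the Euclidean metric and $R_g$ for the scalar curvature of a metric $g$.

**Theorem 1.** *Let $n\ge2$ and let $g_0$ be a $C^2$ metric on $B$. There are $C,\varepsilon_0>0$, depending only on $g_0$, such that the following hold for every $C^2$ metric $g$ on $B$ with $\varepsilon:=\|g-g_0\|_{C^0(B)}\le\varepsilon_0$.*

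*(a) If $g_0$ is smooth ($C^4$ suffices), then*
$$\inf_B R_g\le R_{g_0}(0)+C\varepsilon^{1/2}.$$

*(b) Without further assumptions on $g_0$,*
$$\inf_B\,(R_g-R_{g_0})\le C\varepsilon^{1/2}.$$

### Previous results

Gromov [4] proved that lower bounds on scalar curvature survive $C^0$ limits, and Bamler [1] gave a Ricci flow proof. Gromov [5, §3.1.3] conjectured a quantitative version with an error linear in $\varepsilon$. Mazurowski and Yao [12, §2] showed by an example that the exponent in (a) cannot exceed $1/2$. I know of two proofs of (a) for smooth metrics.

- For $n=3$, it is the main theorem of Mazurowski and Yao [12, Theorem 2]. They use the Agostiniani–Mazzieri–Oronzio monotonicity formula for harmonic functions, asymptotics of Green's functions, Meyers' $W^{1,p}$ estimate, and a stability analysis of integrals between level sets. They also prove (b) for $n=3$ with any exponent $q<1/2$ in place of $1/2$ [12, Theorem 3].
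- For $n\ge3$, it is due to Lee [10]. His proof is shorter, but it rests on substantial Ricci flow theory. It uses existence and stability of the Ricci–DeTurck flow from $L^\infty$ data (see Koch–Lamm [8]), the local maximum principle of Lee and Tam [11], the local curvature estimates of Chen and Shi, and a distance estimate of Simon and Topping.

### What is new

The main contribution is a simpler proof of (a). It uses no geometric flow, no level sets and no regularity theory. It also needs no PDE estimate that is uniform in $g$. Analysis enters only to show that one linear first-order operator has a nonzero kernel, and the constant $C$ comes from a pointwise Taylor expansion. The only results assumed are the textbook facts in Section 2. Part (b) needs no extra argument, and to my knowledge its exponent $1/2$ is new.

### The idea

For a metric $g$, a vector field $X$, and a map $f=(f_1,\dots,f_n)$ to Euclidean $\mathbb R^n$, put
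$$
P(g,X,f)=\tfrac14R_g+\operatorname{div}_gX-|X|_g^2+|f|^2-\sum_{i=1}^n|df_i|_g .
$$
This vanishes identically when $g=\delta$ and $X=f=tx$ with $t>0$. In Section 3 we show that if $f$ is modified to blow up on the boundary of a ball, then $P\le0$ somewhere in that ball, for every $g$ and $X$.

If $X=(\det g)^{-1/2}V$, then $\operatorname{div}_gX=(\det g)^{-1/2}\sum_i\partial_iV_i$. For fixed $V$, therefore, *no term of $P$ except $R_g$ contains a derivative of $g$*. In Section 4 an explicit choice of $V$ gives the theorem.

Several ingredients are borrowed. The model operator is Witten's harmonic oscillator [14]. Dirac operators with potentials were applied to scalar curvature by Zeidler [15] and Cecchini–Zeidler [2], among others. Wang, Xie and Yu [13] used a vector-valued potential on $\mathbb R^n$ to prove Gromov's cube inequality. Localizing by a potential that blows up is familiar from Gromov's $\mu$-bubbles [5]. Completing a square with a vector field is the classical proof of Hardy's inequality. The new step is to combine these and to choose $X$ so that the resulting inequality detects $R_{g_0}$ using only $C^0$ information about $g$.

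## 2. Three textbook facts

**(F1) The Schrödinger–Lichnerowicz formula** [9, Chapter II, §§4, 5, 8]. Let $c_1,\dots,c_n$ be skew-symmetric endomorphisms of a Euclidean vector space $\Lambda$ with $c_ic_j+c_jc_i=-2\delta_{ij}$. Let $g$ be a metric on $\mathbb R^n$ with an orthonormal frame $E_1,\dots,E_n$. For $\psi:\mathbb R^n\to\Lambda$, define the spin connection and the Dirac operator by
$$
\nabla_v\psi=d\psi(v)+\tfrac14\sum_{i,j}g(\nabla^g_vE_i,E_j)\,c_ic_j\psi,
\qquad
D\psi=\sum_jc_j\nabla_{E_j}\psi .
$$
Then $\nabla$ is a metric connection, $D$ is formally self-adjoint with respect to $dv_g$, and
$$D^2=\nabla^*\nabla+\tfrac14R_g.$$
These are local computations, valid when the metric and frame are $C^2$.

**(F2) Stability of the index** [7, Proposition 19.1.3 and Theorem 19.1.5]. Let $T_s:H\to H'$, $0\le s\le1$, be a norm-continuous family of bounded operators between Hilbert spaces, and let $J$ be a compact operator from $H$ to a Hilbert space. Suppose each $T_s$ satisfies an estimate
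$$\|u\|\le K_s\big(\|T_su\|+\|Ju\|\big).$$
Then each $T_s$ has finite-dimensional kernel and closed range, and $\operatorname{ind}T_s=\dim\ker T_s-\dim\operatorname{coker}T_s$ is independent of $s$.

**(F3) The harmonic oscillator.** The Hermite functions $u_\alpha$, $\alpha\in\mathbb N_0^n$, are Schwartz functions, form an orthonormal basis of $L^2(\mathbb R^n)$, and satisfy
$$(-\Delta+|x|^2)u_\alpha=(2|\alpha|+n)u_\alpha$$
(see [3, §1.7], up to scaling). The space $\{u\in H^1(\mathbb R^n):|x|u\in L^2\}$, with its natural norm, contains $C_c^\infty$ as a dense subspace. It embeds compactly in $L^2$ by Rellich's theorem.

## 3. An inequality that holds for every metric

**Proposition 2.** *Let $g$ be a $C^2$ metric and $X$ a $C^1$ vector field on a neighbourhood of $\overline{B_\rho}$. Let $t>0$ and $\eta=1-|x|^4/\rho^4$. Then $P(g,X,tx/\eta)\le0$ at some point of $B_\rho$.*

*Proof.* Suppose instead that $P(g,X,tx/\eta)>0$ on $B_\rho$. We construct an injective operator of positive index, which is impossible.

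**Step 1: extension to $\mathbb R^n$.** Using a cutoff function, extend $g$ and $X$ from $\overline{B_\rho}$ to $\mathbb R^n$ so that $g=\delta$ and $X=0$ outside a compact set. For $0<\lambda<1/2$, consider the Lipschitz map
$$f=\frac{tx}{\max(\eta,\lambda)}.$$
Where $\eta>\lambda$, we have $P(g,X,f)>0$ by assumption. Where $\eta<\lambda$, we have $f=tx/\lambda$ and $|x|\ge\rho/2$, so
$$
P(g,X,f)\ge\frac{t^2\rho^2}{4\lambda^2}-K\Big(1+\frac t\lambda\Big).
$$
Here $K$ depends on the extended $g$ and $X$, but not on $\lambda$. Fix $\lambda$ so small that the right side is positive. Then $P:=P(g,X,f)>0$ almost everywhere on $\mathbb R^n$.

**Step 2: an injective operator.** Let $\Lambda=\Lambda^{\rm ev}\oplus\Lambda^{\rm odd}$ be the exterior algebra of Euclidean $\mathbb R^n$, with its orthonormal basis $e_I$, $I\subset\{1,\dots,n\}$. Let $\iota_i$ be contraction with $e_i$, and define the constant matrices
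$$c_i=e_i\wedge{}-\iota_i,\qquad \hat c_i=e_i\wedge{}+\iota_i .$$
These $2n$ matrices anticommute pairwise and exchange $\Lambda^{\rm ev}$ with $\Lambda^{\rm odd}$. Each $c_i$ is skew-symmetric with square $-1$, and each $\hat c_i$ is symmetric with square $1$.

Let $E_1,\dots,E_n$ be the $g$-orthonormal frame obtained from the coordinate frame by Gram–Schmidt. With $D$ as in (F1), put
$$Q=D+F,\qquad F=\sum_if_i\hat c_i .$$
The matrices $\hat c_i$ commute with $\nabla$ and anticommute with the $c_j$. Hence
$$
F^2=|f|^2,\qquad DF+FD=\sum_i\Big(\sum_jdf_i(E_j)\,c_j\Big)\hat c_i . \tag{1}
$$
The $i$-th term of the last sum has operator norm $|df_i|_g$. By (F1) and integration by parts, every $\psi\in C_c^\infty(\mathbb R^n;\Lambda)$ therefore satisfies
$$
\int|Q\psi|^2\ \ge\ \int|\nabla\psi|^2+\int\Big(\tfrac14R_g+|f|^2-\sum_i|df_i|_g\Big)|\psi|^2, \tag{2}
$$
where all integrals are taken with respect to $dv_g$. Also, by the divergence theorem,
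$$
0\le\int\sum_j\big|\nabla_{E_j}\psi+g(X,E_j)\psi\big|^2
=\int|\nabla\psi|^2-\int\big(\operatorname{div}_gX-|X|_g^2\big)|\psi|^2 .
$$
Together these give
$$
\int|Q\psi|^2\ge\int P\,|\psi|^2. \tag{3}
$$

Now regard $Q$ as a bounded operator
$$
Q:\ \mathcal H=\{\psi\in H^1(\mathbb R^n;\Lambda^{\rm ev}):|x|\psi\in L^2\}\longrightarrow L^2(\mathbb R^n;\Lambda^{\rm odd}).
$$
Both sides of (2) and (3) are continuous on $\mathcal H$, so these inequalities hold on $\mathcal H$ by density. Since $P>0$ almost everywhere, $Q$ is injective.

**Step 3: the index is positive.** For $0\le s\le1$, let $Q_s$ be the operator built in the same way from the metric $(1-s)\delta+sg$ and the map $(1-s)x+sf$. Thus $Q_1=Q$. Outside a fixed compact set, the metric is $\delta$ and the map is $(1-s+st/\lambda)x$, a positive multiple of $x$. On that compact set, the coefficients of $Q_s$ depend continuously on $s$ in the supremum norm. So $Q_s:\mathcal H\to L^2$ is a norm-continuous family, and (2), applied to $Q_s$, gives
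$$\|\psi\|_{\mathcal H}\le K_s\big(\|Q_s\psi\|_{L^2}+\|\psi\|_{L^2}\big).$$
By (F2) and (F3), $Q_0$ has closed range and $\operatorname{ind}Q=\operatorname{ind}Q_0$.

The operator $Q_0=\sum_i(c_i\partial_i+x_i\hat c_i)$ annihilates $e^{-|x|^2/2}e_\emptyset\in\mathcal H$. By (1), as a differential operator on $\Lambda$-valued functions it satisfies
$$Q_0^2=-\Delta+|x|^2+\sum_ic_i\hat c_i .$$
Now $c_i\hat c_ie_I$ equals $e_I$ if $i\in I$, and $-e_I$ otherwise. Hence
$$Q_0^2(u_\alpha e_I)=2\big(|\alpha|+|I|\big)\,u_\alpha e_I .$$
When $|I|$ is odd, this eigenvalue is nonzero and $Q_0(u_\alpha e_I)\in\mathcal H$, so $u_\alpha e_I\in Q_0(\mathcal H)$. The range of $Q_0$ is thus dense as well as closed, and $Q_0$ is onto.

It follows that $\operatorname{ind}Q=\operatorname{ind}Q_0\ge1$, contradicting Step 2. $\square$

The number $\lambda$ and the constants $K,K_s$ depend on derivatives of $g$. This is harmless, because none of them appears in the conclusion of Proposition 2.

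## 4. Proof of Theorem 1

Both statements are trivial if $\varepsilon=0$, so assume $\varepsilon>0$. In this section, repeated indices are summed and norms without subscripts are Euclidean. All constants, including those in $O(\cdot)$, depend only on $g_0$.

**Step 1: coordinates.** A linear change of coordinates makes $g_0(0)=\delta$. The substitution $x^m=y^m-\frac12\Gamma^m_{ij}(0)y^iy^j$, where $\Gamma^m_{ij}$ are the Christoffel symbols of $g_0$, then makes the first derivatives of $g_0$ vanish at the origin. Call the new coordinates $x$ again, and write $g_0=\delta+h$.

For part (a), let $\kappa$ be the constant $R_{g_0}(0)$, and let $\ell\in\mathbb R^n$ be the gradient of $R_{g_0}$ at $0$. For part (b), let $\kappa$ be the function $R_{g_0}$, and let $\ell=0$. In either case there are $A,\rho_0>0$, depending only on $g_0$, such that on $B_{\rho_0}$
$$
\begin{gathered}
|h|\le A|x|^2,\qquad|\partial h|\le A|x|,\qquad|\partial^2h|\le A,\qquad|g-g_0|\le A\varepsilon,\\
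|\ell|\le A,\qquad|R_{g_0}-\kappa-\ell\cdot x|\le A|x|^2 .
\end{gathered}\tag{4}
$$
Put
$$t=\varepsilon^{-1/2},\qquad r=\max\big(|x|,\,t^{-1/2}\big).$$
We must find a point at which $R_g-\kappa\le C/t$.

After shrinking $\rho_0$ and $\varepsilon_0$, we may assume on $B_{\rho_0}$ that $r\le1$ and that $g$ and $g_0$ lie between $\frac12\delta$ and $2\delta$. Since $tr^2\ge1$, we have
$$\varepsilon\le r^4,\qquad t^{-1}\le r^2\le tr^4\le t^2r^6 .$$
In particular, $h=O(r^2)$ and $g=\delta+h+O(r^4)$.

Set $\tau=h_{ii}$, $k=h-\tau\delta$ and $\mu=(\det g)^{-1/2}$. Expanding in the entries of the matrix $g$ gives
$$
\mu=1-\tfrac12\tau+O(r^4),\qquad
\mu^2g=\delta+k+O(r^4),\qquad
\sum_i|dx_i|_g=n-\tfrac12\tau+O(r^4). \tag{5}
$$
The coordinate formula for scalar curvature gives
$$R_{g_0}=\partial_i\partial_jh_{ij}-\Delta\tau+O\big(|h||\partial^2h|+|\partial h|^2\big).$$
By (4), therefore,
$$
\partial_i\partial_jk_{ij}=\kappa+\ell\cdot x+O(r^2). \tag{6}
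$$

**Step 2: the vector field.** Define the $C^1$ vector field
$$
X=\mu\,(tx+W),\qquad
W_i=-\frac14\,\partial_jk_{ij}-\frac t2\,k_{ij}x_j-\frac{\ell_i}{8t}.
$$
By (4), $W=O(tr^3)$ and $\partial W=O(tr^2)$. Hence (5) gives
$$
\begin{aligned}
\operatorname{div}_gX&=\mu\,(nt+\partial_iW_i)=nt-\tfrac n2t\tau+\partial_iW_i+O(tr^4),\\
|X|_g^2&=t^2|x|^2+2t\,x\cdot W+t^2k(x,x)+O(t^2r^6).
\end{aligned}
$$
Substituting these and the last formula of (5) into the definition of $P$, we get
$$
P(g,X,tx)=\tfrac14R_g+\partial_iW_i-2t\,x\cdot W-\tfrac{n-1}2t\tau-t^2k(x,x)+O(t^2r^6).
$$
Since $k$ is symmetric and $k_{ii}=(1-n)\tau$, the definition of $W$ gives
$$
\begin{aligned}
\partial_iW_i&=-\tfrac14\partial_i\partial_jk_{ij}-\tfrac t2x_i\partial_jk_{ij}+\tfrac{n-1}2t\tau,\\
-2t\,x\cdot W&=\tfrac t2x_i\partial_jk_{ij}+t^2k(x,x)+\tfrac14\ell\cdot x .
\end{aligned}
$$
All the explicit terms containing $t$ cancel, leaving
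$$P(g,X,tx)=\tfrac14\big(R_g-\partial_i\partial_jk_{ij}+\ell\cdot x\big)+O(t^2r^6).$$
By (6), there is a constant $C_1>0$, depending only on $g_0$, such that
$$
P(g,X,tx)\ge\tfrac14(R_g-\kappa)-C_1t^2r^6\qquad\text{on }B_{\rho_0}. \tag{7}
$$

**Step 3: applying Proposition 2.** Fix $\rho\in(0,\rho_0)$ with $2C_1\rho^4\le1$. On $B_\rho$, let
$$\sigma=|x|^4/\rho^4,\qquad\eta=1-\sigma,\qquad f=tx/\eta .$$
Using $1-\eta^2\ge\sigma$, and differentiating directly, we find
$$
|f|^2\ge t^2|x|^2+\frac{t^2|x|^2\sigma}{\eta^2},
\qquad
df_i=t\,dx_i+\frac t{\eta^2}\big(\eta\sigma\,dx_i+x_i\,d\sigma\big).
$$
Since $|x||d\sigma|=4\sigma$, the covector in parentheses has Euclidean norm at most $5\sigma$, and so has $g$-norm at most $10\sigma$. Consequently
$$
P(g,X,f)\ge P(g,X,tx)+\frac{t\sigma}{\eta^2}\big(t|x|^2-10n\big).
$$
By Proposition 2, the left side is nonpositive at some point $x\in B_\rho$. At that point, (7) gives
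$$
\tfrac14(R_g-\kappa)\le C_1t^2r^6-\frac{t\sigma}{\eta^2}\big(t|x|^2-10n\big). \tag{8}
$$

*If $t|x|^2\ge20n$,* then $r=|x|$, and the right side of (8) is at most
$$C_1t^2|x|^6-\frac{t^2|x|^6}{2\rho^4}\le0 .$$

*If $t|x|^2<20n$,* then $r^2\le20n/t$ and $\sigma\le(20n)^2\rho^{-4}t^{-2}$. As $t^{-2}=\varepsilon$, we have $\eta\ge\frac12$ once $\varepsilon_0$ is small enough. The right side of (8) is then at most
$$
C_1t^2r^6+40n\,t\sigma\le\frac{(20n)^3\,(C_1+2\rho^{-4})}{t}.
$$

In both cases $R_g-\kappa\le C/t=C\varepsilon^{1/2}$ at the point $x$. This proves (a) and (b). $\square$

**Remark (dependence of the constants).** The constants $C$ and $\varepsilon_0$ depend only on $n$ and on the numbers $A,\rho_0$ in (4). This also recovers the uniform form of (a) stated by Lee [10]. Suppose that $|\nabla^j\mathrm{Rm}(g_0)|\le1$ for $j=0,1,2$ on a relatively compact geodesic ball of radius $1$, and measure $g-g_0$ using $g_0$. Pull both metrics back by the exponential map of $g_0$ at the centre. The standard estimates in normal coordinates [6, §4] give (4) with $A$ and $\rho_0$ depending only on $n$. So $C$ and $\varepsilon_0$ depend only on $n$, and other radii follow by scaling.
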